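# Optimal estimation in additive models with arbitrarily many highly correlated covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the covariates of an additive model are lags of a time series or readings of a curve, they are numerous and nearly collinear. We determine the minimax risk for the additive components up to constants, uniformly in the sample size, the strength of the correlation and the number of covariates, which may be infinite. A linear estimator attains this risk without using the covariate distribution. In the continuously additive model, with a surface of smoothness $s$ and curves of regularity $H\ne1$, the risk is of order $n^{-s/(s+1+\max\{H,1/(2H)\})}$. The whole surface can therefore be estimated at the rate of functional linear regression if and only if $H\ge1/\sqrt2$. The minimax rate for prediction is also obtained.

## 1. Introduction

Highly correlated covariates often come in large numbers. An interest rate is forecast from its past values, mortality is related to the temperatures of the preceding weeks, and a chemical concentration is predicted from a spectrum. In each case the covariates are readings $X(t_1),\dots,X(t_d)$ of one curve, and a finer grid makes them both more numerous and more alike. A natural model is

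$$Y_i=\frac1d\sum_{j=1}^d m(t_j,X_i(t_j))+\varepsilon_i,\qquad i=1,\dots,n, \tag{1.1}$$

where $m(t_j,\cdot)$ is the $j$th additive component. This is the distributed lag nonlinear model of Gasparrini, Armstrong and Kenward (2010) with the identity link. Its limit as $d\to\infty$,

$$Y_i=\int_0^1 m(t,X_i(t))\,dt+\varepsilon_i, \tag{1.2}$$

is the continuously additive model of Müller, Wu and Yao (2013) and McLean et al. (2014). The surface $m$ is what users of these models plot and interpret.

Additive components are well understood when the dependence is moderate. Stone (1985) obtained the univariate rate, and Mammen, Linton and Nielsen (1999) and Horowitz, Klemelä and Mammen (2006) established oracle properties. Wahl (2014) and Ferrere, Gamboa and Loubes (2026) let $d$ grow. The former requires a positive angle between the component spaces, and the latter a joint density bounded above and below. Neither requirement holds uniformly in (1.1), because neighboring covariates become perfectly correlated. This is the concurvity problem of Buja, Hastie and Tibshirani (1989).

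Jiang, Fan and Fan (2010) treated high correlation directly. They considered a fixed number of covariates whose differences are of a small order $b$. They observed that these differences carry information on the derivatives of the components, and proved asymptotic normality for an estimator that integrates the estimated derivatives. They did not study optimality or a growing number of lags.

For (1.2), the theory in Müller, Wu and Yao (2013) and Wang and Ruppert (2015) concerns prediction. The latter authors express the optimal prediction rate through the eigenvalues of an operator, whose decay they assume. They leave open the question of when the surface can be estimated consistently. Optimal rates are known for the linear submodel $m(t,x)=\beta(t)x$ [Hall and Horowitz (2007)]. Pathak, Wainwright and Xiao (2023) give a variational formula for the minimax risk under general random linear observations, but evaluating it here would require inverting the random operator in (1.2). To our knowledge, no minimax rate for the surface has been established.

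In this article we find that rate for (1.1) and (1.2) simultaneously. The covariates may be non-Gaussian and nonstationary, and their law is unknown. The main assumption is that they contain a Gaussian component as rough as the curves themselves. For such curves this answers the question of Wang and Ruppert. We also compute the eigenvalue decay that they assumed.

Section 2 presents the estimator and the main theorem. Section 3 treats prediction, Section 4 gives examples, and Section 5 lists remaining problems. Conditions and proofs are in Appendices A and B.

## 2. Estimation of additive components from many highly correlated covariates

### 2.1. Model and estimator

Let $d\in\{2,3,\dots\}\cup\{\infty\}$. For finite $d$, let $\nu$ be the uniform distribution on the points $t_j=(j-1/2)/d$. For $d=\infty$, let $\nu$ be Lebesgue measure on $[0,1]$.

Fix $\alpha>0$ and $s>1/2$, the degrees of smoothness in $t$ and in $x$. Let $\mathcal F$ be the Hilbert space of functions $F(t,x)=(1+x^2)F_0(t,x)$ on $\mathbb R^2$ with

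$$\|F\|_{\mathcal F}^2=\iint(1+|\tau|^{2\alpha}+|\xi|^{2s})\,|F_0^\wedge(\tau,\xi)|^2\,d\tau\,d\xi<\infty,$$

where $F_0^\wedge$ is the Fourier transform. The factor $1+x^2$ allows an intercept and linear components.

Put $m=F$ if $d=\infty$. If $d<\infty$, let $m(t_j,x)$ be the average of $F(\cdot,x)$ over the *cell* $[(j-1)/d,j/d]$. Both models then read

$$Y_i=\Phi_{X_i}(F)+\varepsilon_i,\qquad \Phi_X(F)=\int m(t,X(t))\,\nu(dt).$$

Components are determined only up to constants, so the target and the loss are

$$\bar m(t,x)=m(t,x)-\int_0^1m(t,u)\,du,\qquad \|f\|^2=\int\!\!\int_0^1|f(t,x)|^2\,dx\,\nu(dt).$$

Any other compact range of $x$ could be used.

The working model of Jiang, Fan and Fan (2010) extends to curves as

$$X(t)=Z+b\,U(t),\qquad 0<b\le1, \tag{2.1}$$

where $Z$ is a common level and $U$ is an independent process of regularity $H\in(0,1)\cup(1,\infty)$. Appendix A makes this precise. Brownian motion has $H=1/2$, and for the Gaussian examples of Section 4 the covariance eigenvalues decay like $k^{-2H-1}$. Write $H_*=\min(H,1)$. Both $d$ and $b$ may depend on $n$.

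The estimator is $\hat m=\sum_{i=1}^na_iY_i$, where the functions $a_i(t,x)$ minimize

$$\sup_{\|F\|_{\mathcal F}\le1}\Big\|\sum_{i=1}^na_i\Phi_{X_i}(F)-\bar m\Big\|^2+\sum_{i=1}^n\|a_i\|^2. \tag{2.2}$$

The criterion is strongly convex, so its minimizer is unique and depends continuously on the functionals $\Phi_{X_i}$. It involves only $\alpha$, $s$ and the observed covariates. This is the classical principle of minimax linear estimation [Donoho (1994), Juditsky and Nemirovski (2018)]. The difficulty lies in evaluating its risk.

### 2.2. Minimax rates

Two readings a distance $\eta$ apart differ by about $b\eta^{H_*}$. The number of covariates that can be told apart at resolution $1/K$ is therefore about

$$N(K)=\min\big\{d,\ \max\{1,(bK)^{1/H_*}\}\big\}.$$

For $0<\delta\le1$, define

$$\Psi(\delta)=LK\,N(K)+\frac{L^{2+2H}}{b^2},\qquad K=\delta^{-1/s},\quad L=\min(d,\delta^{-1/\alpha}). \tag{2.3}$$

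Let $\delta_n$ be the solution of $n\delta^2=\Psi(\delta)$ in $(0,1]$, with $\delta_n=1$ if $n<\Psi(1)$.

**Theorem 2.1.** *Assume the conditions in Appendix A and fix $R>0$. There are constants $0<c<C<\infty$, independent of $n$, $d$ and $b$, such that*

$$c\,\delta_n^2\le\inf_{m^\dagger}\sup_{\|F\|_{\mathcal F}\le R}E\|m^\dagger-\bar m\|^2\le\sup_{\|F\|_{\mathcal F}\le R}E\|\hat m-\bar m\|^2\le C\delta_n^2 .$$

*The infimum is over all estimators, including those that know the covariate distribution.*

**Corollary 2.1.** *Let $d=\infty$ and $b=1$. The minimax risk in Theorem 2.1 is of order*

$$n^{-\alpha/(\alpha+H+1)}+n^{-2/\{2+1/\alpha+(1+1/H_*)/s\}}. \tag{2.4}$$

*The first term is the order of the minimax risk in the linear submodel $F(t,x)=\beta(t)x$. The two models have the same rate if and only if $s(1+2H)\ge\alpha(1+1/H_*)$. When $\alpha=s$, the rate is*

$$n^{-s/(s+1+\max\{H,\,1/(2H)\})},$$

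*and it equals the linear rate if and only if $H\ge1/\sqrt2$.*

**Remark 2.1.** The two terms of (2.3) describe opposite difficulties. Smooth curves make neighboring covariates hard to separate. This costs $L^{2+2H}/b^2$ and is already present in the linear submodel. Rough curves average out the fine features of $m$, so each of the $LK$ coefficients to be estimated costs $N(K)$. When $\alpha=s$ the two effects balance at $H=1/\sqrt2$, which is the most favorable regularity.

**Remark 2.2.** If $d\le\delta_n^{-1/\alpha}$, then $\Psi(\delta_n)\asymp d^2K+d^{2+2H}/b^2$, so that

$$\delta_n^2\asymp(d^2/n)^{2s/(2s+1)}+d^{2+2H}/(nb^2).$$

The first term is the univariate rate for a component that enters with weight $1/d$. As $d$ grows, this expression eventually fails to tend to zero, and information has to be pooled across components. Theorem 2.1 covers the whole passage to (2.4).

**Remark 2.3.** The upper bound is proved by constructing, for each frequency band, a weight whose product with $Y$ is nearly unbiased for $\partial m/\partial x$, and then integrating. Several ingredients are borrowed.

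- The passage through derivatives is the idea of Jiang, Fan and Fan (2010).
- Comparing minimax linear weights with population weights follows Hirshberg and Wager (2021).
- Two of our constructions rest on Gaussian integration by parts [Stein (1981)], and the third on Fourier inversion in tomography [Natterer (1986)].
- The smoothing effect of averaging along a rough path is known [Catellier and Gubinelli (2016)]. Here it has to be inverted at the optimal cost.

## 3. Prediction

Let $\Sigma$ be the operator on $\mathcal F$ given by $\langle\Sigma F,F\rangle_{\mathcal F}=E\Phi_X(F)^2$, with eigenvalues $\mu_1\ge\mu_2\ge\cdots$. Wang and Ruppert (2015) assume that these decay polynomially. The next result identifies the exponent. The risk of a predictor $\hat\Phi$ is $E\{\hat\Phi(X)-\Phi_X(F)\}^2$, where $X$ is a new, independent curve.

**Theorem 3.1.** *Assume the conditions in Appendix A with $d=\infty$, $b=1$ and $\alpha=s>1/(2H_*)$. Suppose that the curves are independent and that $\sup_t|X(t)|$ has moments of all orders. Then*

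$$\mu_k\asymp k^{-s-1/(2H_*)},$$

*and the minimax prediction risk over $\|F\|_{\mathcal F}\le R$ is of order $n^{-(2sH_*+1)/(2sH_*+2H_*+1)}$.*

**Remark 3.1.** Within this range and for $H<1$, rougher curves make prediction easier. In functional linear regression they make it harder [Cai and Yuan (2012)].

## 4. Examples

**Stationary Gaussian curves.** Let $X$ have a spectral density of order $(1+|\tau|)^{-2H-1}$, as Matérn processes do. Its reproducing kernel Hilbert space is the Sobolev space of order $H+1/2$, which contains the constants. A normal level $Z$ with small variance can thus be split off so that $U=X-Z$ retains at least half of the covariance. This gives (A2) and (A3) with $b=1$. Condition (A4) follows from the spectral representation and Dudley's bound.

**Interest rates.** Let $S$ be a stationary Ornstein–Uhlenbeck process and $X_i(t)=S(i\Delta-t)$, with $\Delta>0$ fixed. This is the preceding example with $H=1/2$. The curves may overlap, but their maximal correlations decay exponentially, which gives (A5).

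**Nonstationary and non-Gaussian curves.** One may take $U$ to be fractional Brownian motion. One may also take $U(t)=\int_0^t\varsigma\,dB+J(t)$, with $H=1/2$. Here $B$, $\varsigma$ and $J$ are independent, $B$ is Brownian motion, the volatility $\varsigma$ is bounded above and away from zero, and $J$ is a Lévy process with a fourth moment.

For $\alpha=s=2$, $d=\infty$ and $b=1$, the risks have the following orders.

| $H$ | Linear submodel | Additive surface | Prediction (Theorem 3.1) |
|---|---|---|---|
| $1/3$ | $n^{-3/5}$ | $n^{-4/9}$ | $n^{-7/9}$ |
| $1/2$ | $n^{-4/7}$ | $n^{-1/2}$ | $n^{-3/4}$ |
| $3/4$ | $n^{-8/15}$ | $n^{-8/15}$ | $n^{-8/11}$ |
| $3/2$ | $n^{-4/9}$ | $n^{-4/9}$ | $n^{-5/7}$ |

## 5. Discussion

Under the conditions of this article, additive components remain estimable at polynomial rates however finely the curve is sampled. For sufficiently regular curves, dropping linearity does not change the estimation rate. The following questions are not settled here.

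1. The borderline case $H=1$ is excluded. So are curves with no Gaussian component of the kind in (A3). Some such condition is needed, since for curves spanning a finite-dimensional space even the linear submodel of (1.2) is not identifiable.
2. The estimator adapts to $H$, $b$ and the covariate law, but it uses $\alpha$ and $s$.
3. Confidence bands, tests of linearity and nonidentity links remain to be studied.

## Appendix A: Conditions

Write $\|\cdot\|_{(a)}$ for the $L^2$ Sobolev norm of order $a$ on $\mathbb R$. All bounds below are uniform in $n$, $d$ and $b$.

**(A1)** The errors are independent $N(0,\sigma^2)$ variables, independent of the curves, with $\sigma>0$ fixed. Normality is used only for lower bounds.

**(A2)** In (2.1), $Z$ is independent of $U$. Its density $p$ is bounded, and is bounded away from zero on compact sets.

**(A3)** In distribution $U=G+V$, where $G$ is a centered Gaussian process independent of $V$. Whenever $\|g\|_{(H+1/2)}<\infty$, the restriction of $g-g(0)$ to $[0,1]$ lies in the reproducing kernel Hilbert space of $G$, with $\|g-g(0)\|_G\le C\|g\|_{(H+1/2)}$.

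**(A4)** The paths of $U$ are right-continuous with left limits, and $E\sup_t|U(t)|^4\le C$.

- If $H<1$, then $E\sup_{t,t'\in I}|U(t)-U(t')|^2\le C|I|^{2H}$ for every interval $I\subset[0,1]$.
- If $H>1$, the Lipschitz constant satisfies $E\operatorname{Lip}(U)^2\le C$. Moreover $E|\Delta_\eta^{k_0}U(t)|^2\le C\eta^{2H}$, where $\Delta_\eta^{k_0}$ is the forward difference with step $\eta$ and order $k_0=\lfloor H\rfloor+1$.

**(A5)** Each $X_i$ has the law of $X$, and $\operatorname{Var}\sum_ig(X_i)\le Cn\operatorname{Var}g(X)$ for all square integrable $g$.

Condition (A3) is a form of local nondeterminism [Berman (1973)]. It says that $U$ is no smoother than order $H$, while (A4) says that it is no rougher. Condition (A5) holds for independent curves.

## Appendix B: Proofs of theorems

### B.1. Preliminaries

Constants never depend on $n,d,b$ or on the scales $\eta,K,L$. The norm and inner product of complex $L^2(\nu)$ are $|\cdot|_\nu$ and $\langle\cdot,\cdot\rangle$. A bar denotes centering over $x\in[0,1]$. We write $\tilde f(\xi)=\int e^{-i\xi x}f(x)\,dx$, and $S_\psi$ for the Fourier multiplier $\psi$ acting on the variable $x$.

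Fix smooth functions $\phi,w$ with values in $[0,1]$. The function $\phi$ is even, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The function $w$ has support in $(0,1)$ and equals $1$ on $[1/4,3/4]$. Put $\phi_K=\phi(\cdot/K)$.

For $\eta\in(0,1]$ with $\eta\ge1/d$, partition $[0,1]$ into *windows* $I=[a_I,a_I+|I|]$ with $\eta\le|I|\le4\eta$. If $d<\infty$, take each window to be a union of cells. With $u=(t-a_I)/|I|$, put

$$w_I(t)=w(u),\qquad q_I(t)=(1,u,\dots,u^{\lceil\alpha\rceil})^T,\qquad B_I=\int w_Iq_Iq_I^T\,d\nu .$$

By convergence of Riemann sums, there is $C_0\ge2$ such that the eigenvalues of $B_I$ are of order $\eta$ whenever $\eta\ge C_0/d$. For such $\eta$, let $\mathcal P_\eta\subset L^2(\nu)$ consist of the functions that are polynomials of degree at most $\lceil\alpha\rceil$ on each window. For $\eta<C_0/d$, let $\mathcal P_\eta=L^2(\nu)$. Let $\Pi_\eta$ be the orthogonal projection onto $\mathcal P_\eta$.

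Set

$$\kappa(X)^2=\int(1+X(t)^4)\,\nu(dt),\qquad \|f\|_*^2=\int\!\!\int_{\mathbb R}\frac{|f(t,x)|^2}{(1+x^2)^2}\,dx\,\nu(dt).$$

The Sobolev embedding in $x$ and the Cauchy–Schwarz inequality give

$$|\Phi_X(F)|\le C\kappa(X)\|F\|_{\mathcal F},\qquad\kappa(X)\le C(1+Z^2)\kappa(U). \tag{B.1}$$

We also have, for $K\ge1$,

$$\|m-\Pi_\eta m\|_*\le C\eta^\alpha\|F\|_{\mathcal F},\qquad\|m-S_{\phi_K}m\|\le CK^{-s}\|F\|_{\mathcal F}. \tag{B.2}$$

The first bound is standard piecewise polynomial approximation, since averaging over cells is a contraction that maps polynomials to polynomials. For the second, apply Plancherel's identity to $\phi_2(x)m$, and the rapid decay of the kernel of $S_{\phi_K}$ to $(1-\phi_2(x))m$.

Suppose that $\|\sum_k a_kg_k\|_G^2\le\sum_ka_k^2$ for all coefficients $a_k$. Then $\operatorname{Cov}(G)-\sum_kg_k\otimes g_k$ is positive semidefinite. On an enlarged probability space, we may therefore write $U$ as $\sum_k\zeta_kg_k$ plus a remainder. The $\zeta_k$ are independent standard normal variables, and the vector $\zeta$, the remainder and $Z$ are mutually independent. We use three such representations, denoting the remainder by $v$ each time:

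$$bU=v+r\sum_Iw_Iq_I^T\zeta_I,\qquad r=cb\eta^H; \tag{B.3}$$

$$bU(t)=v(t)+r\zeta t,\qquad r=cb; \tag{B.4}$$

and, for given $t\ne t'$,

$$U=v+\zeta g,\qquad\sup|g|\le C,\quad|g(t)-g(t')|=c|t-t'|^{H_*}. \tag{B.5}$$

For (B.3), disjointness of supports and interpolation between integer orders give $\|\sum_Iw_Iq_I^T\lambda_I\|_{(H+1/2)}^2\le C\eta^{-2H}\sum_I|\lambda_I|^2$, and (A3) applies. The same holds with $q_I$ replaced by $1$.

For (B.4), apply (A3) to a smooth extension of $t\mapsto t$. This also gives (B.5) when $H>1$. When $H<1$, apply (A3) to $u\mapsto|t-t'|^Hw\{1/2+(u-t)/|t-t'|\}$.

### B.2. Proof of the upper bound in Theorem 2.1

**Lemma B.1.** *Let $W(t,x)$ be a random function defined jointly with $X$, such that $\|E[W\Phi_X(F)]-\bar m\|\le\delta\|F\|_{\mathcal F}$ for all $F$. Then*

$$\sup_{\|F\|_{\mathcal F}\le R}E\|\hat m-\bar m\|^2\le C\delta^2+Cn^{-1}E[\kappa(X)^2\|W\|^2].$$

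*Proof.* By Jensen's inequality we may replace $W$ by $W(X)=E[\operatorname{Re}W\mid X]$. Given the curves, the risk of $\hat m$ is at most $\max(R^2,\sigma^2)$ times the minimum of (2.2). At $a_i=W(X_i)/n$, the criterion is at most

$$2\delta^2+2\Big\|\frac1n\sum_iW(X_i)\otimes\Phi_{X_i}-E[W\otimes\Phi_X]\Big\|_{\rm HS}^2+\frac1{n^2}\sum_i\|W(X_i)\|^2 ,$$

where HS denotes the Hilbert–Schmidt norm. Take expectations, apply (A5) to each coordinate of the operator, and use (B.1). $\square$

We build $W$ one frequency band at a time. Let $K\ge c$, let $\psi$ be $\phi_K$ or $\phi_K-\phi_{K/2}$, and let $\mathcal P\subset L^2(\nu)$ be finite dimensional with orthogonal projection $\Pi$. A *probe* for $(\psi,\mathcal P)$ with *cost* $\Theta$ is a random function

$$\Omega_\xi(t)=\{\omega_0(t)+i\xi\omega_1(t)\}e^{-i\xi y(t)}$$

with the following properties for $\xi\in\operatorname{supp}\psi$.

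**(P1)** The quadruple $(\omega_0,\omega_1,y,U)$ is independent of $Z$. We have $|y(t)|\le C$ unless $\omega_0(t)=\omega_1(t)=0$, and $E(|\omega_0|_\nu^2+|\omega_1|_\nu^2)\le CK^C$.

**(P2)** There are operators $\Gamma_\xi$ on $L^2(\nu)$, smooth in $\xi$, such that

$$E\Big[\Omega_\xi\int a\,e^{i\xi bU}d\nu\Big]=i\xi\,\Gamma_\xi a,\qquad\|\partial_\xi^l\Gamma_\xi\|_{\rm op}\le C_lK^{-l}\quad(l\ge0).$$

The restriction $M_\xi$ of $\Pi\Gamma_\xi$ to $\mathcal P$ is invertible, with $\|M_\xi^{-1}\|_{\rm op}\le C$.

**(P3)** $E[\kappa(U)^2|\langle\Omega_\xi,a\rangle|^2]\le\Theta(\xi)|a|_\nu^2$ for all $a$.

**Lemma B.2.** *Given a probe, there is a random function $W$ such that, for all $l\ge1$, $x\in[0,1]$ and $|a|_\nu=1$,*

$$\big\|E[W\Phi_X(F)]-\overline{S_\psi m}\big\|\le C\|m-\Pi m\|_*+C_lK^{-l}\|F\|_{\mathcal F}, \tag{B.6}$$

$$E\big[\kappa(X)^2|\langle W(\cdot,x),a\rangle|^2\big]\le C\int_{\operatorname{supp}\psi}\frac{\Theta(\xi)}{1+\xi^2}\,d\xi. \tag{B.7}$$

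*Proof.* With a large constant $C_2$, define

$$\mathcal D(u)=\frac1{2\pi}\int e^{i\xi u}\psi(\xi)M_\xi^{-1}\Pi\Omega_\xi\,d\xi,$$

$$W(\cdot,x)=\frac{1\{|Z|\le C_2\}}{p(Z)}\int_0^1\!\!\int_{x'}^x\mathcal D(u-Z)\,du\,dx'.$$

We have $|\int_0^1\int_{x'}^xe^{i\xi u}\,du\,dx'|\le\min(1,2/|\xi|)$. Hence (A2), (B.1) and Plancherel's identity in $Z$ bound the left side of (B.7) by

$$C\int_{\operatorname{supp}\psi}\frac{E[\kappa(U)^2|\langle\Omega_\xi,(M_\xi^{-1})^*\Pi a\rangle|^2]}{1+\xi^2}\,d\xi .$$

Now (B.7) follows from (P2) and (P3).

By density, it suffices to prove (B.6) for $F\in C_c^\infty(\mathbb R^2)$. By independence,

$$E[W(\cdot,x)\Phi_X(F)]=\int_0^1\!\!\int_{x'}^x\!\int_{|z|\le C_2}E[\mathcal D(u-z)\Phi_{z+bU}(F)]\,dz\,du\,dx'.$$

By (P2), the $l$th derivative of $\psi M_\xi^{-1}\Pi$ has norm at most $C_lK^{-l}$. Integrate by parts $l$ times against $e^{i\xi(u-y(t))}$. Since $y$ is bounded, this gives

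$$|\mathcal D(u)|_\nu\le C_l(|\omega_0|_\nu+|\omega_1|_\nu)K^2(K|u|)^{-l},\qquad|u|\ge C_2-1 .$$

Here $l$ is arbitrary. By (P1) and (B.1), extending the $z$ integral to $\mathbb R$ therefore causes an error of at most $C_lK^{-l}\|F\|_{\mathcal F}$, for every $l$.

The Fourier transform of $z\mapsto\Phi_{z+bU}(F)$ is $\int\tilde m(t,\xi)e^{i\xi bU(t)}\nu(dt)$. Thus

$$\int_{\mathbb R}E[\mathcal D(u-z)\Phi_{z+bU}(F)]\,dz=\frac1{2\pi}\int e^{i\xi u}\,i\xi\,\psi M_\xi^{-1}\Pi\Gamma_\xi\tilde m(\cdot,\xi)\,d\xi=\partial_u(\mathcal Tm)(\cdot,u),$$

where $\mathcal T$ is the multiplier with operator-valued symbol $\psi M_\xi^{-1}\Pi\Gamma_\xi$. Integration over $u$ and $x'$ yields $\overline{\mathcal Tm}$.

Since $M_\xi^{-1}\Pi\Gamma_\xi\Pi=\Pi$,

$$\mathcal Tm-S_\psi m=(\mathcal T-S_\psi)(m-\Pi m).$$

By (P2), the convolution kernel of $\mathcal T-S_\psi$ has operator norm at most $CK(1+K|u|)^{-4}$. Translation by $u$ has norm at most $2(1+u^2)$ for $\|\cdot\|_*$. Hence $\mathcal T-S_\psi$ is bounded for $\|\cdot\|_*$. Finally $\|\bar f\|\le2\|f\|_*$, which proves (B.6). $\square$

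**Lemma B.3.** *There is $c_1>0$ for which the following probes exist. In* (i) *and* (iii), *$0<\eta\le1$ and $K=c_1/(b\eta^{H_*})$.*

(i) *If $\eta\ge C_0/d$, a probe for $(\psi,\mathcal P_\eta)$ with cost $C\eta^{-1-2H}/b^2$.*

(ii) *If $d<\infty$ and $K\ge c\,d^{H_*}/b$ for any fixed $c>0$, a probe for $(\psi,L^2(\nu))$ with cost $Cd(\xi^2+d^{2H}/b^2)$.*

(iii) *If $H>1$, a probe for $(\phi_K-\phi_{K/2},\mathcal P_\eta)$ with cost $C\xi^2\min(d,1/\eta)$.*

*Proof.* In each case (P1) is immediate from the formula for the probe, because its coefficients are bounded by powers of $K$ times variables with bounded moments. Let $\gamma$ be the standard normal density.

(i) Use (B.3). Put $y_I=v(a_I)$ and

$$A_I=\Big\{|y_I|\le C_1,\ \sup_{t\in I}|v(t)-y_I|\le C_1b\eta^{H_*}\Big\}.$$

By (A4) and Markov's inequality, $P(A_I)\ge1/2$ for large $C_1$. For $t\in I$, set

$$\Omega_\xi(t)=\frac{1_{A_I}}{rP(A_I)}\,q_I(t)^TB_I^{-1}\zeta_I\,e^{-i\xi y_I}.$$

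The values of $U$ outside $I$ do not involve $\zeta_I$. Gaussian integration by parts therefore gives $\Gamma_\xi a=Q(\theta_\xi a)$, where for $t\in I$

$$Qa(t)=q_I(t)^TB_I^{-1}\int w_Iq_Ia\,d\nu,\qquad\theta_\xi(t)=E[e^{i\xi(bU(t)-y_I)}\mid A_I].$$

The operator $Q$ is a projection onto $\mathcal P_\eta$ of bounded norm. Also $\theta_0=1$ and $|\partial_\xi^l\theta_\xi|\le C_l(b\eta^{H_*})^l$. For small $c_1$ and $|\xi|\le2K$, we thus have $\|\Gamma_\xi-Q\|_{\rm op}\le1/2$. This proves (P2).

Given $v$, we can write $\langle\Omega_\xi,a\rangle=\sum_I\lambda_I^T\zeta_I$ with $\sum_I|\lambda_I|^2\le C|a|_\nu^2/(r^2\eta)$. Moreover $E[\kappa(U)^4\mid v]^{1/2}\le C\kappa(v/b)^2$, which has bounded mean. The conditional Cauchy–Schwarz inequality and the Gaussian fourth moment give (P3).

(ii) Use (B.3) with the cells as windows and $q_I=1$. Then $bU(t_j)=v_j+r\zeta_j$ with $r=cbd^{-H}$. Let $A_j=\{|v_j|\le C_1\}$, an event of probability at least $1/2$. Let $h$ be a smooth density supported in $[-1,1]$, and set

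$$\Omega_\xi(t_j)=\frac{d\,1_{A_j}}{P(A_j)}\,\frac{i\xi h(\zeta_j)-h'(\zeta_j)/r}{\gamma(\zeta_j)}\,e^{-i\xi bU(t_j)}.$$

As a function of $\zeta_j$, the product $\gamma(\zeta_j)\Omega_\xi(t_j)$ is a multiple of the derivative of $h(\zeta_j)e^{-i\xi r\zeta_j}$. Hence $\Omega_\xi(t_j)$ has mean zero given $v$ and all the other $\zeta_k$. Also $E[\Omega_\xi(t_j)e^{i\xi bU(t_j)}]=i\xi d$. Thus $\Gamma_\xi$ is the identity.

Given $v$, each summand of $\kappa(U)^2$ involves only one $\zeta_k$. The cross terms in (P3) therefore vanish. The diagonal terms are controlled by $|\Omega_\xi(t_j)|\le Cd(|\xi|+1/r)$ and $E\kappa(U)^2\le C$, which gives the stated cost.

(iii) Use (B.4). The event $A=\{\sup|v|+\operatorname{Lip}(v)\le C_1b\}$ has probability at least $1/2$. Put $N_0=\min(d,1/\eta)$. With a large constant $T$ to be chosen, set

$$\omega_0=0,\qquad\omega_1=N_01_A\,\phi_T(\zeta)/\gamma(\zeta),\qquad y=bU .$$

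Then $\Gamma_\xi$ has, with respect to $\nu$, the kernel

$$N_0\,E\big[1_Ae^{i\xi(v(t')-v(t))}\big]\,\tilde\phi_T\{\xi r(t-t')\}.$$

On the band, $|\xi|r\asymp1/\eta$. The $l$th derivative of the kernel in $\xi$ is therefore at most $C_lN_0K^{-l}(1+|t-t'|/\eta)^{-2}$. The last factor has $\nu$-integral at most $C/N_0$. Schur's test gives the derivative bounds in (P2).

For invertibility, let $a\in\mathcal P_\eta$, $f=ae^{i\xi v}$, $\Lambda(\tau)=\int fe^{i\tau t}\,d\nu$ and $\tau_0=T|\xi|r$. Then

$$\langle\Gamma_\xi a,a\rangle=E\Big[\omega_1\Big|\int ae^{i\xi bU}d\nu\Big|^2\Big]\ge cN_0\eta\,E\Big[1_A\int_{-\tau_0}^{\tau_0}|\Lambda(\tau)|^2d\tau\Big]. \tag{B.8}$$

We claim that on $A$, for large $T$, the last integral is at least $c\max\{1,1/(d\eta)\}|a|_\nu^2$. This gives $\langle M_\xi a,a\rangle\ge c|a|_\nu^2$ and completes (P2).

Suppose first that $\eta<C_0/d$. Then $|\Lambda|^2$ has period $2\pi d$ and integral $2\pi|a|_\nu^2$ over each period. For large $T$, the interval $[-\tau_0,\tau_0]$ contains at least $\max\{1,1/(d\eta)\}$ full periods, and the claim follows.

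Suppose next that $\eta\ge C_0/d$. Extend $f$ to a function $f^\circ$ that vanishes outside $[0,1]$ and, if $d<\infty$, is constant on cells. Then $\|f^\circ\|_2=|a|_\nu$ and $|\int f^\circ e^{i\tau t}dt|\le|\Lambda(\tau)|$. On $A$ we have $|\xi|\operatorname{Lip}(v)\eta\le C$. The supremum and total variation of $f^\circ1_I$ are thus at most $C\eta^{-1/2}|a1_I|_\nu$. It follows that

$$\|f^\circ(\cdot+u)-f^\circ\|_2^2\le C(|u|/\eta)|a|_\nu^2,\qquad|u|\le\eta .$$

Average over $|u|\le2/\tau_0$ and apply Plancherel's identity. The fraction of the spectral mass of $f^\circ$ outside $[-\tau_0,\tau_0]$ is then at most $C/(\tau_0\eta)\le C'/T$. This proves the claim.

Finally, $\omega_1\le CN_0$, and $\kappa(U)\le C$ whenever $\omega_1\ne0$. The identity in (B.8) holds for every $a\in L^2(\nu)$. It bounds the left side of (P3) by $C\xi^2N_0\langle\Gamma_\xi a,a\rangle\le C\xi^2N_0|a|_\nu^2$. $\square$

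*Completion of the upper bound.* If $\delta_n=1$, use Lemma B.1 with $W=0$. Otherwise take $K,L$ from (2.3) at $\delta=\delta_n$. It suffices to find $W$ with bias at most $C\delta_n\|F\|_{\mathcal F}$ and with $E[\kappa(X)^2\|W\|^2]\le C\Psi(\delta_n)$.

*Case 1: $L>d/C_0$.* Use probe (ii) with $\psi=\phi_{K'}$, where $K'=\max(K,d^{H_*}/b)$. By (B.2) and (B.6), the bias is at most $CK^{-s}\|F\|_{\mathcal F}$. Summing (B.7) over an orthonormal basis of $L^2(\nu)$ gives

$$E[\kappa(X)^2\|W\|^2]\le Cd^2(K'+d^{2H}/b^2).$$

If $K'=K$, then $N(K)=d$. Otherwise $K'\le d^{2H}/b^2$. In both cases the bound is at most $C\Psi(\delta_n)$.

*Case 2: $L\le d/C_0$.* Here $L^{-\alpha}=\delta_n$. Put

$$\eta_j=2^{-j/H_*}/L,\qquad K_j=c_1/(b\eta_j^{H_*})=2^jK_0,$$

and let $J\ge0$ be the smallest integer with $K_J\ge K$. Let $\psi_0=\phi_{K_0}$ and $\psi_j=\phi_{K_j}-\phi_{K_{j-1}}$. Choose a probe for $(\psi_j,\mathcal P_{\eta_j})$ as follows.

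- For $j=0$, use (i).
- For $j\ge1$ and $H<1$, use (i) if $\eta_j\ge C_0/d$, and (ii) otherwise.
- For $j\ge1$ and $H>1$, use (iii).

The cost is at most $CL^{1+2H}/b^2$ for $j=0$, and at most $CK_j^2N(K_j)$ for $j\ge1$. Let $W_j$ be given by Lemma B.2, and set $W=\Pi_{\eta_0}\sum_{j\le J}W_j$.

Since $\sum_{j\le J}\psi_j=\phi_{K_J}$, (B.2) and (B.6) with $l\ge\alpha/H_*$ bound the bias by

$$C\Big\{K^{-s}+\sum_{j\ge0}(\eta_j^\alpha+K_j^{-l})\Big\}\|F\|_{\mathcal F}\le C\delta_n\|F\|_{\mathcal F}.$$

The right side of (B.7) is at most $CL^{1+2H}/b^2$ for $j=0$, and at most $CK_jN(K_j)$ for $j\ge1$. Sum over an orthonormal basis of $\mathcal P_{\eta_0}$, which has at most $CL$ elements, and use Minkowski's inequality:

$$\{E[\kappa(X)^2\|W\|^2]\}^{1/2}\le CL^{1/2}\Big[\frac{L^{1/2+H}}b+\sum_{j=1}^J\{K_jN(K_j)\}^{1/2}\Big]\le C\Psi(\delta_n)^{1/2}.$$

The last step holds because the terms grow geometrically and $K_J<2K$ when $J\ge1$. $\square$

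### B.3. Proof of the lower bound in Theorem 2.1

We use Assouad's lemma [Tsybakov (2009), Theorem 2.12] in the following form. Suppose that $F_1,\dots,F_D$ have orthogonal targets, each of squared norm at least $c/D$. Suppose also that $E\Phi_X(F_k)^2\le C\lambda/D$ and that $\|\sum_k\pm F_k\|_{\mathcal F}\le CB$ for all signs. Then the minimax risk is at least

$$c\min\{B^{-2},\ D/(n\lambda)\}. \tag{B.9}$$

Indeed, let $\vartheta^2$ be a small multiple of this minimum. The functions $\vartheta\sum_k\pm F_k$ lie in the ball of radius $R$. Changing one sign gives Kullback–Leibler divergence $2n\vartheta^2E\Phi_X(F_k)^2/\sigma^2\le1$, whatever the dependence between the curves. A fixed proportion of the signs is therefore misestimated on average.

*The nonlinear term.* By (B.5),

$$|Ee^{i\xi b(U(t)-U(t'))}|\le\exp(-c\xi^2b^2|t-t'|^{2H_*}).$$

The right side has $\nu(dt')$-integral at most $C/N(|\xi|)$. Since $p$ is bounded, Plancherel's identity in $Z$ and Schur's test give, for $F\in C_c^\infty$,

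$$E\Phi_X(F)^2\le C\int\frac{|\tilde m(\cdot,\xi)|_\nu^2}{N(|\xi|)}\,d\xi. \tag{B.10}$$

Let $1\le L\le d$, let $K\ge1$ be an integer, and let $g=w^{(l)}$ for an integer $l\ge1/H_*$. Using the windows of scale $1/L$, define

$$F_{I,k}(t,x)=w_I(t)\,g(Kx-k),\qquad 0\le k<K.$$

These $D\asymp LK$ functions have disjoint supports. Every $F$ in their span satisfies

$$\|F\|_{\mathcal F}\le C(L^\alpha+K^s)\|F\|_2,\qquad E\Phi_X(F)^2\le C\|F\|_2^2/N(K). \tag{B.11}$$

The first inequality follows by interpolation. For the second, write $F=K^{-l}\partial_x^lF^*$ with $\|F^*\|_2\le C\|F\|_2$. In (B.10), use $(|\xi|/K)^{2l}/N(|\xi|)\le1/N(K)$ for $|\xi|\le K$, and monotonicity of $N$ for $|\xi|>K$.

The cell averages of $w_I$ have squared $L^2(\nu)$ norm at least $(\int w_I\,dt)^2/|I|\ge c/L$, and $\int g=0$. The targets are thus orthogonal, with squared norms at least $c/D$. By (B.9), the risk is at least

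$$c\min\{L^{-2\alpha},\ K^{-2s},\ LKN(K)/n\}. \tag{B.12}$$

By rounding, this holds for all real $K\ge1$.

*The linear term.* Let $k_0=\lfloor H\rfloor+1$ and suppose that $2(k_0+1)\le L\le d$. Put $\eta=\lceil d/L\rceil/d$, or $\eta=1/L$ if $d=\infty$. Starting from $0$, place $D\asymp L$ consecutive blocks of length $(k_0+1)\eta$ in $[0,1]$. For each block, let $I$ be its initial subinterval of length $\eta$, and put

$$F_I(t,x)=x\sum_{j=0}^{k_0}(-1)^{k_0-j}\binom{k_0}j w_I(t-j\eta).$$

The targets are orthogonal with squared norms at least $c/L$, and $\|\sum_I\pm F_I\|_{\mathcal F}\le CL^\alpha$.

Let $w_I^\circ$ denote the cell averages of $w_I$, or $w_I$ itself if $d=\infty$. Then $\Phi_X(F_I)=b\int w_I^\circ\,\Delta_\eta^{k_0}U\,d\nu$. Hence (A4) gives $E\Phi_X(F_I)^2\le Cb^2\eta^{2+2H}$. By (B.9), the risk is at least

$$c\min\{L^{-2\alpha},\ L^{2+2H}/(nb^2)\}. \tag{B.13}$$

If $L<2(k_0+1)$, the same bound follows from a single block and a first difference. Take the step $\lfloor d/2\rfloor/d$, or $1/2$ if $d=\infty$, so that $E\Phi_X(F_I)^2\le Cb^2$.

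Now take $K,L$ from (2.3) at $\delta_n$. Then $K^{-2s}=\delta_n^2\le L^{-2\alpha}$ and $\Psi(\delta_n)\ge n\delta_n^2$. At least one of (B.12) and (B.13) is therefore at least $c\delta_n^2$. $\square$

### B.4. Proof of Corollary 2.1

Here

$$\Psi(\delta)=\delta^{-1/\alpha-(1+1/H_*)/s}+\delta^{-(2+2H)/\alpha},$$

which gives (2.4). The lower bound (B.13) uses only linear components. Conversely, $\|\beta(t)x\|_{\mathcal F}\asymp\|\beta\|_{(\alpha)}$ for every $s$. Applying Theorem 2.1 with a large $s$ shows that the linear submodel has risk at most $Cn^{-\alpha/(\alpha+H+1)}$. The remaining statements follow by comparing exponents. $\square$

### B.5. Proof of Theorem 3.1

Put $\rho=s+1/(2H_*)$, so that $\rho>1$.

*Upper bound for the eigenvalues.* Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(x-k)=1$, and put $h_k(x)=(1+x^2)\chi(x-k)$. Multiply $F_0$ by a translate of a fixed smooth cutoff that equals $1$ on $[0,1]\times[k-1,k+1]$. Expand the product in a Fourier series on a square of side $2\pi$. This gives coefficients $\theta_{k\tau\xi}$, indexed by $\mathbb Z^3$ and linear in $F$, such that

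$$\sum(1+|\tau|+|\xi|)^{2s}|\theta_{k\tau\xi}|^2\le C\|F\|_{\mathcal F}^2,\qquad\Phi_X(F)=\sum\theta_{k\tau\xi}\,\Xi_{k\tau\xi},$$

where $\Xi_{k\tau\xi}=\int_0^1h_k(X(t))e^{i\tau t+i\xi X(t)}dt$.

Use (B.5) and integrate by parts $l$ times in $\zeta$:

$$\big|E\,h_k(X(t))h_k(X(t'))e^{i\xi(X(t)-X(t'))}\big|\le\frac{C_l(1+k^2)^2\,E[(1+|\zeta|)^l1\{|X(t)-k|\le1\}]}{(1+|\xi||t-t'|^{H_*})^l}.$$

By the moment assumption, the numerator decays faster than any power of $|k|$. Integrating over $t,t'$ shows that, for every $l$,

$$e_{k\tau\xi}:=\frac{E|\Xi_{k\tau\xi}|^2}{(1+|\tau|+|\xi|)^{2s}}\le\frac{C_l(1+|k|)^{-l}}{(1+|\tau|+|\xi|)^{2s}(1+|\xi|)^{1/H_*}}.$$

Since $2sH_*>1$, the number of pairs $(\tau,\xi)$ for which the last denominator is at most $K^{2\rho}$ is bounded by

$$C\sum_{1+|\xi|\le K}K^{\rho/s}(1+|\xi|)^{-1/(2sH_*)}\le CK^2.$$

Take $l>\rho$ and sum over $k$. At most $C\lambda^{-1/\rho}$ of the $e_{k\tau\xi}$ exceed $\lambda$, so the $j$th largest is at most $Cj^{-\rho}$.

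Consider the subspace of $\mathcal F$ on which the coefficients corresponding to the $j$ largest $e_{k\tau\xi}$ vanish. It has codimension at most $2j$. By the Cauchy–Schwarz inequality, the trace of $\Sigma$ on this subspace is at most $C$ times the sum of the remaining $e_{k\tau\xi}$. Therefore

$$j\mu_{3j}\le\sum_{i>2j}\mu_i\le Cj^{1-\rho}.$$

*Lower bound for the eigenvalues.* Take the functions $F_{I,k}$ of Section B.3, with $K$ large and $L=K/c_2$ for a small constant $c_2$. Fix $x_0$ with $g(x_0)g'(x_0)\ne0$. We claim that

$$E\Phi_X(F_{I,k})^2\ge cK^{-2-1/H_*}. \tag{B.14}$$

If $H>1$, consider the event that $\sup|U|+\operatorname{Lip}(U)\le C_1$ and $|KX(a_I)-k-x_0|\le c_2$. It has probability at least $c/K$. On it, $KX(t)-k$ stays within $Cc_2$ of $x_0$ throughout $I$. Thus $|\Phi_X(F_{I,k})|\ge c/K$, which gives (B.14).

If $H<1$, use (B.3) with $q_{I'}=1$ on windows $I'$ of scale $\eta=(c_2/K)^{1/H}$. At least $c/(K\eta)$ of them lie in the middle half of $I$. For each of these,

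$$E[\zeta_{I'}\Phi_X(F_{I,k})\mid v,Z]=rK\int w_{I'}(t)\,E[g'(KX(t)-k)\mid v,Z]\,dt .$$

Define $A_{I'}$ and $y_{I'}$ as in Lemma B.3(i). The event $A_{I'}\cap\{|K(Z+y_{I'})-k-x_0|\le c_2\}$ has probability at least $c/K$. On it, the conditional mean of $|KX(t)-k-x_0|$ is at most $Cc_2$ for $t\in I'$. Since $g'$ is Lipschitz and $rK\asymp1$, the last display has modulus at least $c\eta$. Bessel's inequality for the $\zeta_{I'}$, given $(v,Z)$, yields

$$E\Phi_X(F_{I,k})^2\ge c(K\eta)^{-1}K^{-1}\eta^2 ,$$

which is (B.14).

Now regard $E\Phi_X(F)^2$ as a quadratic form on the span of the $F_{I,k}$, with the $L^2$ inner product. The dimension is of order $K^2$. By (B.14) the average eigenvalue is at least $cK^{-1/H_*}$, and by (B.11) the largest is at most $CK^{-1/H_*}$. Hence at least $c'K^2$ eigenvalues exceed $c'K^{-1/H_*}$. The first bound in (B.11) and the min–max principle give $\mu_{\lceil c'K^2\rceil}\ge cK^{-2\rho}$. Thus $\mu_k\asymp k^{-\rho}$.

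*The prediction risk.* Apply (B.9) to the first $D$ eigenvectors of $\Sigma$, normalized so that $E\Phi_X(F_k)^2=1/D$. The targets are now the functions $\Phi_X(F_k)$, which are orthogonal in $L^2$ of the law of $X$. The risk is at least $c\min(\mu_D,D/n)$. For $D\asymp n^{1/(\rho+1)}$, this is of order $n^{-\rho/(\rho+1)}$.

For the upper bound we use Theorem 1 of Mourtada and Rosasco (2022), which is dimension free and applies in Hilbert spaces. It concerns a correctly specified linear model with independent observations and conditional noise variance at most $\sigma^2$. If the features have squared norm at most $\lambda n$ and second moment operator $\Sigma'$, then ridge regression with penalty $\lambda$ has prediction risk at most

$$4\lambda\|F\|_{\mathcal F}^2+2\sigma^2n^{-1}\operatorname{tr}\{\Sigma'(\Sigma'+\lambda)^{-1}\}.$$

Take $\lambda=n^{-\rho/(\rho+1)}$. Apply this result to the pairs $(\Phi_X1_A,Y1_A)$, where $A$ is the event that the functional $\Phi_X$ has squared norm at most $\lambda n$. Then $\Sigma'\preceq\Sigma$, so the trace is at most $C\lambda^{-1/\rho}$ and the bound is $O(\lambda)$. Predicting zero on $A^c$ adds at most $CR^2E[\kappa(X)^21_{A^c}]=O(1/n)$, by the moment assumption. Finally, $\rho/(\rho+1)=(2sH_*+1)/(2sH_*+2H_*+1)$. $\square$
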